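\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\dint}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tp}{\mathsf T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sch}{sc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
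\newtheorem{example}[theorem]{Example}

\title[Kac spirals]{Kac spirals: Absorption Probabilities, Conic Intrinsic Volumes and Real Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_t)_{t\in\R}$ be a process in $\R^d$ whose coordinates are independent
centered stationary Gaussian processes with covariance $1/\cosh(t-s)$.
This smooth, non-Markovian process arises from Kac's random polynomials and
from the heat equation with white-noise initial data. We prove that, for all
$d\ge1$ and $T>0$,
\[
\Pp\bigl(0\in\conv\{X_t:0\le t\le T\}\bigr)
=\Pp\bigl(\text{the first coordinate has at least $d$ zeros in }[0,T]\bigr).
\]
The identity holds on every finite set of times if zeros are replaced by sign
changes. In this form it extends Wendel's formula to dependent points, and it
characterizes the covariance up to a change of time scale.

We evaluate both sides in terms of independent Bernoulli variables whose
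parameters are the normalized eigenvalues of the covariance operator. For the
periodized process we obtain the same formula with elementary parameters.
In both models, the non-absorption probability in fixed dimension is
asymptotic to an explicit constant times $T^{d-1}\eee^{-3T/8}$, and in high
dimension there is a Gaussian transition at $T=\pi d$. We also find all conic
intrinsic volumes of the associated moment cones in Hilbert space. As an
application, the number of independent Gaussian polynomials of even degree $n$
needed to span a positive polynomial is asymptotically normal, with centering
$\frac2\pi\log n$ and variance $\frac4\pi(1-\frac2\pi)\log n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}

There are few models in which the probability that a random convex hull in
$\R^d$ contains the origin is known for every $d$. The oldest result is due to
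Wendel~\cite{Wendel}: if $Y_1,\ldots,Y_n$ are independent vectors in $\R^d$ with
a common symmetric density, then
\begin{equation}\label{eq:wendel}
\Pp(0\in\conv\{Y_1,\ldots,Y_n\})=\Pp\bigl(\operatorname{Bin}(n-1,1/2)\ge d\bigr).
\end{equation}
Kabluchko--Vysotsky--Zaporozhets~\cite{KVZ} found the counterpart for symmetric
random walks and exchangeable bridges. Recently, Kabluchko~\cite{K1} solved the
problem for the stationary Ornstein--Uhlenbeck process and its circular
version; see also~\cite{K2}. For the covariance $\eee^{-|t-s|/2}$, he showed that
the non-absorption probability on $[0,T]$ has order $T^{d-1}\eee^{-T/2}$ and
that a Gaussian transition occurs at $T=2d$.

All these formulas come from the independence or exchangeability of the points
or of their increments. Smooth stationary Gaussian processes have no such
structure. Their absorption probabilities can still be written in terms of
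conic intrinsic volumes~\cite{GKZ}, and the general theory provides
concentration~\cite{ALMT,MT}, central limit theorems~\cite{GNP,K3} and
log-concavity~\cite{FW} for these quantities. It does not provide their values.
Already for $d=1$ one meets the persistence problem, in which even the
exponential rate is unknown for most processes.

The present paper starts from a different reading of~\eqref{eq:wendel}. Its
right-hand side is the probability that the first coordinates of
$Y_1,\ldots,Y_n$ change sign at least $d$ times. We show that this statement
remains exactly true for the Gaussian process that governs the real zeros of
random polynomials. To our knowledge, this gives the first solution of the
absorption problem in all dimensions for a mixing stationary Gaussian process
that is not Markovian.

\subsection{Convex hulls of Kac processes and loops}

\noindent\emph{The Kac process and its circular counterpart.}
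Write $\sech t:=1/\cosh t$. Let $g_0,g_1,\ldots$ be independent standard normal
variables, and put
\begin{equation}\label{eq:series}
f(x):=\sum_{k=0}^\infty g_kx^k,\quad |x|<1,
\qquad\qquad
\xi_t:=\sech t\cdot f(\tanh t),\quad t\in\R.
\end{equation}
Then $\Ee[\xi_s\xi_t]=\sech(t-s)$. The process $\xi$ determines the probability
that a random polynomial has no real root~\cite{DPSZ}. In logarithmic time and
after normalization, it is also the value at a fixed point of the solution of
the planar heat equation started from white noise~\cite{DM}.

The \emph{Kac process} $X^B$ in $\R^d$ consists of $d$ independent copies
of $\xi$. For $T>0$, the \emph{Kac loop} $X^A$ of circumference $T$ consists of
$d$ independent centered stationary Gaussian processes of unit variance whose
covariance is proportional to $\sum_{m\in\Z}\sech(t-s+mT)$. We use the labels
$B$ and $A$ for the ordinary and the circular model, as in~\cite{K1}, and define
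\[
\mathcal H_{d,T}^\bullet:=\conv\{X_t^\bullet:0\le t\le T\}\subseteq\R^d,
\qquad\bullet\in\{B,A\}.
\]

\medskip
\noindent\emph{Absorption and real zeros.}
For nonzero real numbers $y_1,\ldots,y_n$, let $\sch(y_1,\ldots,y_n)$ be the
number of indices $i$ with $y_iy_{i+1}<0$. Our main result is the following.

\begin{theorem}[Absorption and real zeros]\label{thm:main}
For all $d\ge1$, all times $t_1<\cdots<t_n$ and all signs
$\varepsilon_1,\ldots,\varepsilon_n\in\{\pm1\}$,
\begin{equation}\label{eq:main-finite}
\Pp\bigl(0\in\conv\{\varepsilon_1X^B_{t_1},\ldots,\varepsilon_nX^B_{t_n}\}\bigr)
=\Pp\bigl(\sch(\varepsilon_1\xi_{t_1},\ldots,\varepsilon_n\xi_{t_n})\ge d\bigr).
\end{equation}
Moreover, for every $T>0$,
\begin{equation}\label{eq:main-interval}
\Pp(0\in\mathcal H_{d,T}^B)=\Pp(\xi\text{ has at least $d$ zeros in }[0,T]).
\end{equation}
\end{theorem}

The proof is given in Theorems~\ref{thm:finite} and~\ref{thm:continuous}. They
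also cover the loop, for which one counts the zeros of a periodic process when
$d$ is odd and of an antiperiodic process when $d$ is even.

If the gaps between the times tend to infinity, \eqref{eq:main-finite} becomes
\eqref{eq:wendel} for Gaussian points. By separation, \eqref{eq:main-interval}
can be restated as follows. On a compact subinterval of $(-1,1)$, the span of
$d$ independent copies of $f$ contains a positive function with the same
probability as the span of $f,xf,\ldots,x^{d-1}f$.

No other decaying covariance has the property~\eqref{eq:main-finite}.

\begin{proposition}[Characterization of the Kac process]\label{prop:char}
Let $r$ be a continuous covariance function on $\R$ with $r(0)=1$ and $r(t)\to0$
as $t\to\infty$. Suppose that \eqref{eq:main-finite}, with $r$ in place of
$\sech$, holds for $d=2$, all signs $+1$, and all triples of times $0,t,2t$.
Then $r(t)=\sech(bt)$ for some $b>0$.
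\end{proposition}

\noindent\emph{Exact absorption probabilities.}
Consider the operator
\begin{equation}\label{eq:operator}
(\mathcal K u)(s):=\frac1\pi\int_{-T/2}^{T/2}\frac{u(t)\,\dint t}{\cosh(s-t)}
\end{equation}
on $L^2[-T/2,T/2]$. Let $\lambda_1^B\ge\lambda_3^B\ge\cdots$ be its eigenvalues
on even functions and $\lambda_2^B\ge\lambda_4^B\ge\cdots$ its eigenvalues on odd
functions. For the loop, put
\[
\lambda_j^A:=\sech\frac{\pi^2j}{2T},\qquad j\ge1.
\]
In either model, let $\beta_1,\beta_2,\ldots$ be independent Bernoulli variables
with $\Pp(\beta_j=1)=\lambda_j^\bullet$, and set
\[
M_1^\bullet:=\beta_1+\beta_3+\cdots,\qquad M_2^\bullet:=\beta_2+\beta_4+\cdots.
\]

\begin{theorem}[Exact absorption probabilities]\label{thm:exact}
For all $T>0$, all integers $m\ge0$, and $\bullet\in\{B,A\}$,
\[
\Pp(0\notin\mathcal H_{2m+1,T}^\bullet)=\Pp(M_1^\bullet\le m),
\qquad
\Pp(0\notin\mathcal H_{2m+2,T}^\bullet)=\Pp(M_2^\bullet\le m).
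\]
\end{theorem}

The proof is given in Subsection~\ref{subsec:exact}.

\begin{example}[$d=1,2,3$]\label{ex:low}
With $q:=\eee^{-\pi^2/(2T)}$, the loop satisfies
\begin{gather*}
\Pp(0\notin\mathcal H^A_{1,T})=\prod_{j=1,3,\ldots}\frac{(1-q^j)^2}{1+q^{2j}},
\qquad
\Pp(0\notin\mathcal H^A_{2,T})=\prod_{j=2,4,\ldots}\frac{(1-q^j)^2}{1+q^{2j}},\\
\Pp(0\notin\mathcal H^A_{3,T})=\Pp(0\notin\mathcal H^A_{1,T})
\Bigl(1+\sum_{j=1,3,\ldots}\frac{2q^j}{(1-q^j)^2}\Bigr).
\end{gather*}
\end{example}

\noindent\emph{Asymptotic results.}
The next two theorems are proved in Subsections~\ref{subsec:long}
and~\ref{subsec:high}. We write $\zeta$ for the Riemann zeta function and $\Phi$
for the standard normal distribution function.

\begin{theorem}[Fixed dimension and long time]\label{thm:long}
For every fixed $d\ge1$ and $\bullet\in\{B,A\}$,
\[
\Pp(0\notin\mathcal H_{d,T}^\bullet)\sim
\frac{c_\bullet}{(d-1)!}\Bigl(\frac{\sqrt2\,T}{\pi}\Bigr)^{d-1}\eee^{-3T/8}
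\qquad\text{as }T\to\infty,
\]
where
\[
c_B=\frac{2^{23/24}\,\pi\,\eee^{3\zeta'(-1)}}{\Gamma(1/4)}\approx1.025,
\qquad c_A=2.
\]
\end{theorem}

For $d=1$ and $\bullet=B$, the exponent was found by
Poplavskyi--Schehr~\cite{PS}, building on Derrida--Hakim--Pasquier~\cite{DHP}.
It is usually quoted as $3/16$, for the covariance $\sech(t/2)$.
FitzGerald--Tribe--Zaboronski~\cite{FTZ} proved the asymptotics in this case,
with an integral expression for the constant.

\begin{theorem}[The transition in high dimension]\label{thm:high}
For $\bullet\in\{B,A\}$, as $T\to\infty$,
\[
\sup_{d\ge1}\left|\Pp(0\in\mathcal H_{d,T}^\bullet)
-\Phi\Bigl(\frac{T-\pi d}{\sqrt{2(\pi-2)T}}\Bigr)\right|=O(T^{-1/2}).
\]
In particular, the absorption probability tends to $\Phi(\tau)$ if $d\to\infty$
and $(T-\pi d)/\sqrt{2\pi(\pi-2)d}\to\tau$.
\end{theorem}

\subsection{Kac spirals in a Hilbert space and positive polynomials}

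The \emph{Kac spiral} of type $\bullet$ is a curve $(h^\bullet(t))_{0\le t\le T}$
in a real Hilbert space whose Gram kernel is the covariance of one coordinate of
$X^\bullet$. Let $\mathbb M_T^\bullet$ be its closed positive hull.
By~\eqref{eq:series}, $\mathbb M_T^B$ is isometric to the cone in $\ell^2$ of
moment sequences of finite positive measures on $[-\tanh(T/2),\tanh(T/2)]$. The
definition of its conic intrinsic volumes $\upsilon_k$ is recalled in
Subsection~\ref{subsec:cones}.

\begin{theorem}[Conic intrinsic volumes of the Kac spiral cones]\label{thm:spiral}
For $T>0$, $z\in\mathbb C$ and $\bullet\in\{B,A\}$,
\[
\sum_{k=0}^\infty\upsilon_k(\mathbb M_T^\bullet)z^k
=\frac12\prod_{j=1,3,\ldots}(1-\lambda_j^\bullet+\lambda_j^\bullet z^2)
+\frac z2\prod_{j=2,4,\ldots}(1-\lambda_j^\bullet+\lambda_j^\bullet z^2).
\]
\end{theorem}

Moment cones are dual to cones of nonnegative polynomials. This allows us to
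determine how large a random space of polynomials must be in order to contain a
positive one.

\begin{theorem}[Positive polynomials in a random subspace]\label{thm:poly}
Let $n\to\infty$ through even integers, and let the integers $d_n$ satisfy
\[
\frac{d_n-\frac2\pi\log n}{\sqrt{\frac4\pi(1-\frac2\pi)\log n}}\longrightarrow\tau\in\R.
\]
Take $d_n$ polynomials of degree $n$ all of whose coefficients are independent
and standard normal. The probability that some real linear combination of them
is positive on $\R$ converges to $\Phi(\tau)$.
\end{theorem}

The centering and the variance are those of Maslova's central limit
theorem~\cite{Maslova} for the number of real roots of a single such polynomial.
Both theorems are proved in Section~\ref{sec:spirals}.

\subsection{Method and organization of the paper}

As in~\cite{K1}, we compute the face angles and external angles of simplicial
cones and then refine the set of times. Two known properties of the series $f$
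are used. Conditioning on a zero multiplies $f$ by a deterministic factor, an
observation of Peres--Vir\'ag~\cite{PV} in the complex case. The correlations of
its signs are Pfaffians, as shown by Matsumoto--Shirai~\cite{MS}; see also
Forrester~\cite{Forrester}. We prove both properties in a form that includes the
loop. Related conditioning identities for elliptic kernels appear in
Katori--Shirai~\cite{KS}. The main new step is that the two angles at a face are
the probabilities of complementary parts of a single sign pattern
(Lemma~\ref{lem:angles}), and that these parts behave as if they were independent
after summation over all faces of a given dimension (Lemma~\ref{lem:decoupling}).

Section~\ref{sec:prelim} collects facts about cones and Pfaffians.
Section~\ref{sec:finite} treats finitely many times. Section~\ref{sec:limit}
determines the law of the number of zeros. Section~\ref{sec:absorption} contains
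the absorption formulas and their asymptotics, and Section~\ref{sec:spirals}
deals with the spiral cones and with polynomials.

\section{Preliminaries}\label{sec:prelim}

We write $[n]:=\{1,\ldots,n\}$ and denote the positive hull by $\pos$.

\subsection{Conic intrinsic volumes and Grassmann angles}\label{subsec:cones}

For the facts below, see \cite{ALMT} and \cite[Section~2]{K1}. The angle
$\alpha(C)$ of a cone $C$ is its standard Gaussian measure in $\lin C$. The conic
intrinsic volumes of a polyhedral cone $C\subseteq\R^n$ are
\begin{equation}\label{eq:faces}
\upsilon_k(C)=\sum_{\dim F=k}\alpha(F)\,\alpha(N(F,C)),
\end{equation}
where $F$ runs over the faces and $N(F,C)$ is the normal cone. They extend by
continuity to all closed convex cones and form the law of a random integer $V_C$.
The Grassmann angle $\gamma_d(C)$ is the probability that a uniform subspace of
codimension $d$ contains a nonzero vector of $C$; it is zero for $d\ge n$. If
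$C$ is not a subspace, the conic Crofton formula and its interlacing consequence
state that
\begin{equation}\label{eq:crofton}
\gamma_d(C)=2\sum_{l\ge0}\upsilon_{d+1+2l}(C),
\qquad
\Pp(V_C\ge d+1)\le\gamma_d(C)\le\Pp(V_C\ge d).
\end{equation}
Let $G$ be a $d\times n$ matrix with independent standard normal entries. Its
kernel is uniformly distributed. Hence, for compact $S\subseteq\R^n$ with
$0\notin\conv S$,
\begin{equation}\label{eq:kernel}
\Pp(0\in\conv GS)=\gamma_d(\pos S).
\end{equation}
For a standard Gaussian vector $g\in\R^n$, the squared norm of its projection
onto $C$ satisfies
\begin{equation}\label{eq:chibar}
Q(C):=\max_{a\in C}\bigl(2\langle g,a\rangle-\|a\|^2\bigr)
\stackrel{\rm d}=\chi^2_{V_C},
\end{equation}
a chi-square variable with a random number $V_C$ of degrees of freedom
\cite[Corollary~3.2]{MT}.

For a closed convex cone $C$ in a separable Hilbert space, $\gamma_d(C)$ is the
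supremum of $\gamma_d$ over its finite-dimensional closed convex subcones. If
$C$ is not a subspace, one sets
\begin{equation}\label{eq:hilbert}
\upsilon_0(C):=\tfrac12(1-\gamma_1(C)),\qquad
\upsilon_k(C):=\tfrac12(\gamma_{k-1}(C)-\gamma_{k+1}(C)),\quad k\ge1.
\end{equation}
If finite-dimensional closed convex subcones $C_1\subseteq C_2\subseteq\cdots$
have dense union in $C$, then $\gamma_d(C_m)\uparrow\gamma_d(C)$; see
Dospolova~\cite{Dospolova} and \cite[Section~6.2]{K1}.

\subsection{Pfaffians}

For a skew-symmetric $n\times n$ matrix $\Omega$ and $W\subseteq[n]$, let
$\Omega_W$ be the principal submatrix indexed by $W$. The Pfaffian of the empty
matrix is $1$, and that of a matrix of odd order is $0$. For skew-symmetric
$\Omega$ and $\Xi$,
\begin{align}
\Pf(\Omega+\Xi)&=\sum_{U\subseteq[n],\ |U|\text{ even}}
(-1)^{\sum_{a\in U}a-|U|/2}\,\Pf\Xi_U\,\Pf\Omega_{[n]\setminus U},\label{eq:pfsum}\\
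\det(\Id-\Xi\Omega)&=\Bigl(\sum_{W\subseteq[n]}\Pf\Xi_W\,\Pf\Omega_W\Bigr)^2.\label{eq:pfpair}
\end{align}
The first identity is \cite[Lemma~4.2]{Stembridge}. The second is its standard
consequence for the block matrix
$\bigl(\begin{smallmatrix}\Xi&\Id\\-\Id&-\Omega\end{smallmatrix}\bigr)$.
The matrix $J_{il}:=\sgn(l-i)$ satisfies $\Pf J_W=1$ whenever $|W|$ is even.

For $\sigma\in\{\pm1\}^n$, write $\sigma_W:=\prod_{i\in W}\sigma_i$. We call a
random $\sigma$ a \emph{Pfaffian sign vector} with matrix $\Omega$ if
$\Ee\sigma_W=\Pf\Omega_W$ for all $W\subseteq[n]$. Then $\sigma$ and $-\sigma$
have the same law. For deterministic signs $\varepsilon_i$, the vector
$(\varepsilon_i\sigma_i)$ is again Pfaffian, with matrix
$(\varepsilon_i\varepsilon_l\Omega_{il})$.

\section{Finite-dimensional cones}\label{sec:finite}

\subsection{Conditioning on zeros}

We treat both models together. For $j\in\Z$, put
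\[
\kappa_j(t):=\frac1\pi\sech t\quad\text{in type }B,
\qquad\qquad
\kappa_j(t):=\frac1\pi\sum_{m\in\Z}(-1)^{jm}\sech(t+mT)\quad\text{in type }A.
\]
The Fourier transform of $\pi^{-1}\sech t$ is $\sech(\pi\omega/2)$. In type $A$,
Poisson summation therefore gives
\begin{equation}\label{eq:fourier}
\kappa_j(t)=\frac1T\sum_{l\in j+2\Z}\sech\Bigl(\frac{\pi^2l}{2T}\Bigr)\eee^{\ii\pi lt/T}.
\end{equation}
Thus, in both types, $r_j:=\kappa_j/\kappa_j(0)$ is the covariance of a real
centered stationary Gaussian process $\xi^{(j)}$ with smooth paths. Its law
depends only on the parity of $j$, and the coordinates of $X^\bullet$ are copies
of $\xi^{(0)}$. Times $t_1<\cdots<t_n$ are called \emph{admissible} if
$t_n-t_1<T$ in type $A$; in type $B$ there is no restriction.

In type $A$, choose the elliptic modulus $\mathsf k\in(0,1)$ whose complete
integrals satisfy $\mathsf K/\mathsf K'=T/\pi$, and put $b:=2\mathsf K/T$.
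Comparing \eqref{eq:fourier} with the Fourier series of the Jacobi functions
\cite[Section~22.11]{DLMF} gives
\[
\pi\kappa_0(t)=b\dn(bt),\qquad\pi\kappa_1(t)=b\mathsf k\cn(bt),
\qquad r_0(t)=\dn(bt),\qquad r_1(t)=\cn(bt).
\]
The same formulas hold in type $B$ with $\mathsf k=b=1$, when $\dn=\cn=\sech$ and
$\sn=\tanh$. The addition theorems \cite[Section~22.8]{DLMF} imply
\begin{align*}
\dn(u-v)-\dn u\dn v&=\mathsf k^2\sn u\sn v\cn(u-v),\\
\cn(u-v)-\cn u\cn v&=\sn u\sn v\dn(u-v).
\end{align*}
Consequently, with $s_j(t)$ a positive multiple of $\sn(bt)$,
\begin{equation}\label{eq:schur}
r_j(u-v)-r_j(u)r_j(v)=s_j(u)s_j(v)\,r_{j+1}(u-v).
\end{equation}
For all $t$ in type $B$, and for $|t|<T$ in type $A$, the number $s_j(t)$ has the
sign of $t$. On the same range, $\vartheta_j(t):=\sgn t\cdot\arccos r_j(t)$
equals $\arcsin(\mathsf k\sn(bt))$ for even $j$ and the amplitude
$\operatorname{am}(bt)$ for odd $j$. Hence
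\begin{equation}\label{eq:theta}
\vartheta_j'(t)=\pi\kappa_{j+1}(t).
\end{equation}

For $I\subseteq[n]$, define the sign pattern
\[
\chi_l(I):=(-1)^{\#\{i\in I:\ i\le l\}},\qquad l\in[n].
\]

\begin{lemma}[Conditioning on zeros]\label{lem:cond}
For admissible $t_1<\cdots<t_n$, the vector $(\xi^{(j)}_{t_l})_{l\in[n]}$ is
nondegenerate. Given that its coordinates in $I$ vanish, the remaining ones have
the law of $(c_l\xi^{(j+|I|)}_{t_l})_{l\notin I}$, where $c_l$ is a nonzero
constant of sign $\chi_l(I)$.
\end{lemma}

\begin{proof}
For $I=\{i\}$, the conditional covariance of coordinates $l$ and $m$ is the
left-hand side of \eqref{eq:schur} at $u=t_l-t_i$, $v=t_m-t_i$. We may thus take
$c_l=-s_j(t_l-t_i)$, which is positive for $l<i$ and negative for $l>i$. The
general case follows by conditioning on one coordinate at a time. All successive
conditional variances are positive, so the vector is nondegenerate.
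\end{proof}

\begin{lemma}[Sign correlations]\label{lem:pf}
For admissible times, $(\sgn\xi^{(j)}_{t_l})_{l\in[n]}$ is a Pfaffian sign vector
with $\Omega_{il}=\frac2\pi\arcsin r_j(t_l-t_i)$ for $i<l$.
\end{lemma}

\begin{proof}
Odd moments vanish by symmetry, and subsets of admissible times are admissible.
It suffices to show, by induction on even $n$, that
$F:=\Ee\prod_{l\le n}\sgn\xi^{(j)}_{t_l}$ equals $\Pf\Omega$. The case $n=0$ is
trivial.

The Gaussian density $p_R$ with nonsingular correlation matrix $R$ satisfies
Plackett's identity $\partial p_R/\partial R_{il}=\partial^2p_R/\partial x_i\partial x_l$
for $i<l$; see~\cite{Plackett}. Integration against $\prod_m\sgn x_m$ gives
\[
\frac{\partial F}{\partial R_{il}}=\frac{2}{\pi\sqrt{1-R_{il}^2}}\,
\Ee\Bigl[\prod_{m\ne i,l}\sgn\xi^{(j)}_{t_m}\Bigm|\xi^{(j)}_{t_i}=\xi^{(j)}_{t_l}=0\Bigr].
\]
Since $\xi^{(j+2)}$ has the law of $\xi^{(j)}$, Lemma~\ref{lem:cond} and the
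induction hypothesis show that the conditional expectation is
\[
(-1)^{l-i-1}\Pf\Omega_{[n]\setminus\{i,l\}}=\frac{\partial\Pf\Omega}{\partial\Omega_{il}}.
\]
The factor in front of it is $\dint\Omega_{il}/\dint R_{il}$. Along the admissible
family $(ut_1,\ldots,ut_n)$, $0<u\le1$, the functions $F$ and $\Pf\Omega$
therefore have the same derivative in $u$. As $u\downarrow0$, we have $F\to1$ by
path continuity, and $\Pf\Omega\to\Pf J=1$.
\end{proof}

\subsection{Face angles and external angles}

Fix admissible times $t_1<\cdots<t_n$ and signs $\varepsilon_1,\ldots,\varepsilon_n$.
Let $h_1,\ldots,h_n$ be a basis of $\R^n$ with Gram matrix $R_{il}=r_0(t_l-t_i)$,
and put
\[
C:=\pos\{\varepsilon_1h_1,\ldots,\varepsilon_nh_n\},
\qquad
\sigma^{(j)}_l:=\varepsilon_l\sgn\xi^{(j)}_{t_l}.
\]
The faces of the simplicial cone $C$ are $F_I:=\pos\{\varepsilon_ih_i:i\in I\}$,
$I\subseteq[n]$, and $\dim F_I=|I|$.

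\begin{lemma}[Angles of $C$]\label{lem:angles}
If $|I|=k$, then
\[
\alpha(F_I)=\Pp\bigl(\sigma^{(k)}=\chi(I)\text{ on }I\bigr),
\qquad
\alpha(N(F_I,C))=\Pp\bigl(\sigma^{(k)}=\chi(I)\text{ on }[n]\setminus I\bigr).
\]
\end{lemma}

\begin{proof}
\emph{External angle.}
Let $g$ be standard Gaussian in $\R^n$, so that $(\langle g,h_l\rangle)_l$ has the
law of $(\xi^{(0)}_{t_l})_l$. Conditioned on $\langle g,h_i\rangle=0$ for $i\in I$,
the vector $-g$ is standard Gaussian in $(\lin F_I)^\perp$. It lies in $N(F_I,C)$
if and only if $\varepsilon_l\langle g,h_l\rangle\ge0$ for all $l\notin I$.
Lemma~\ref{lem:cond} gives the second formula.

\emph{Face angle.}
The cases $k\le1$ are clear, so let $I=\{i_1<\cdots<i_k\}$ with $k\ge2$. A standard
Gaussian vector in $\lin F_I$ has the form $\sum_a\eta_ah_{i_a}$, where $\eta$ has
covariance matrix $R_I^{-1}$. It lies in $F_I$ if and only if
$\varepsilon_{i_a}\eta_a\ge0$ for all $a$.

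For $a<a'$, the $2\times2$ block of $R_I^{-1}$ indexed by $a,a'$ is the inverse of
the conditional covariance matrix of $\xi^{(0)}$ at $t_{i_a},t_{i_{a'}}$, given its
values at the other $k-2$ times of $I$. Inverting a $2\times2$ covariance matrix
reverses the sign of the correlation. By Lemma~\ref{lem:cond},
\[
\operatorname{Corr}(\eta_a,\eta_{a'})
=-(-1)^{(a-1)+(a'-2)}r_{k-2}(t_{i_{a'}}-t_{i_a})
=(-1)^{a+a'}r_k(t_{i_{a'}}-t_{i_a}).
\]
Up to positive factors, $(\eta_a)_a$ thus has the law of
$((-1)^a\xi^{(k)}_{t_{i_a}})_a$. Since $(-1)^a=\chi_{i_a}(I)$, the first formula follows.
\end{proof}

\subsection{Conic intrinsic volumes}

The two events in Lemma~\ref{lem:angles} are in general dependent. However, their
covariances cancel in the sum over $I$.

\begin{lemma}[Decoupling]\label{lem:decoupling}
For every Pfaffian sign vector $\sigma\in\{\pm1\}^n$ and every $k$,
\[
\sum_{|I|=k}\Pp\bigl(\sigma=\chi(I)\text{ on }I\bigr)\,
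\Pp\bigl(\sigma=\chi(I)\text{ on }[n]\setminus I\bigr)
=\sum_{|I|=k}\Pp\bigl(\sigma=\chi(I)\bigr).
\]
\end{lemma}

\begin{proof}
Expanding $\prod_{l\in S}(1+\chi_l\sigma_l)/2$ gives
$\Pp(\sigma=\chi\text{ on }S)=2^{-|S|}\sum_{U\subseteq S}\chi_U\Pf\Omega_U$.
Insert this on both sides, multiply by $2^nz^k$, and sum over $k$. It is then
enough to prove, for each $W\subseteq[n]$, that
\begin{equation}\label{eq:W}
\sum_{I\subseteq[n]}z^{|I|}\chi_W(I)\Pf\Omega_{W\cap I}\Pf\Omega_{W\setminus I}
=\Pf\Omega_W\sum_{I\subseteq[n]}z^{|I|}\chi_W(I).
\end{equation}
Both sides vanish if $|W|$ is odd. Let $|W|=2m$. We have
\[
\chi_W(I)=\prod_{i\in I}\delta_i,\qquad\delta_i:=(-1)^{\#\{w\in W:\ w\ge i\}}.
\]
Summation over $I\setminus W$ produces the factor $\prod_{i\notin W}(1+z\delta_i)$
on both sides of~\eqref{eq:W}. After removing it, we may assume that $W=[n]=[2m]$,
so that $\delta_a=(-1)^{a+1}$. The right-hand side is now
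$\Pf\Omega\prod_a(1+z\delta_a)=(1-z^2)^m\Pf\Omega$. On the left, only sets of even
size contribute, and \eqref{eq:pfsum} with $\Xi=-z^2\Omega$ gives
\[
\sum_{|I|\text{ even}}z^{|I|}(-1)^{\sum_{a\in I}a}\Pf\Omega_I\Pf\Omega_{[n]\setminus I}
=\Pf(\Omega-z^2\Omega)=(1-z^2)^m\Pf\Omega.\qedhere
\]
\end{proof}

\begin{theorem}[Finitely many times]\label{thm:finite}
In both types, for all admissible times, all signs, all $k\ge0$ and all $d\ge1$,
\begin{gather*}
\upsilon_k(C)=\tfrac12\,\Pp\bigl(\sch(\sigma^{(k)})\in\{k-1,k\}\bigr),\\
\Pp\bigl(0\in\conv\{\varepsilon_1X^\bullet_{t_1},\ldots,\varepsilon_nX^\bullet_{t_n}\}\bigr)
=\gamma_d(C)=\Pp\bigl(\sch(\sigma^{(d+1)})\ge d\bigr).
\end{gather*}
\end{theorem}

\begin{proof}
By \eqref{eq:faces} and Lemmas~\ref{lem:pf}--\ref{lem:decoupling},
$\upsilon_k(C)=\sum_{|I|=k}\Pp(\sigma^{(k)}=\chi(I))$. The equality $\sigma=\chi(I)$
says that $I$ is the set of $l\in[n]$ with $\sigma_l\ne\sigma_{l-1}$, where
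$\sigma_0:=1$. Hence
\[
\upsilon_k(C)=\Pp\bigl(\sch(\sigma^{(k)})+\ind_{\{\sigma^{(k)}_1=-1\}}=k\bigr).
\]
By symmetry, $\sigma^{(k)}_1$ is uniform and independent of $\sch(\sigma^{(k)})$.
This proves the first formula. The indices $d+1,d+3,\ldots$ in \eqref{eq:crofton}
have the same parity, so all terms there involve the law of $\sigma^{(d+1)}$.
Summing them and using \eqref{eq:kernel} gives the second formula.
\end{proof}

In type $B$, every $\xi^{(j)}$ has the law of $\xi$, and we
obtain~\eqref{eq:main-finite}.

\begin{proof}[Proof of Proposition~\ref{prop:char}]
Since $r(t)\to0$, the spectral measure has no atoms, and all finite-dimensional
distributions are nondegenerate. For $t>0$, the times $0,t,2t$ thus define a
nondegenerate spherical triangle with sides $a,a,c$, where $a=\arccos r(t)$ and
$c=\arccos r(2t)$. Let $E>0$ be its area. By \eqref{eq:crofton}
and~\eqref{eq:kernel}, the absorption probability is $E/(2\pi)$. Two standard
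normal variables with correlation $\cos a$ have different signs with probability
$a/\pi$, so the probability of two sign changes is $(2a-c)/(2\pi)$. The hypothesis
is therefore $E=2a-c$. L'Huilier's formula
\[
\tan^2\frac E4=\tan\frac{2a+c}4\,\tan\frac{2a-c}4\,\tan^2\frac c4
\]
becomes $(u-w)(1-uw)=(u+w)(1+uw)w^2$, with $u=\tan(a/2)$ and $w=\tan(c/4)$. This
simplifies to $u(1-w^2)=w(1+u^2)$, that is, $\sin a=\tan(c/2)$. Squaring gives
\[
r(2t)=\frac{r(t)^2}{2-r(t)^2}.
\]
As $r>0$ near zero, it follows that $r>0$ everywhere and that
$\psi:=\operatorname{arcosh}(1/r)$ satisfies $\psi(2t)=2\psi(t)$. As $t\downarrow0$,
the ratio $2(1-r(t))/t^2$ converges to the second spectral moment
$b^2\in(0,\infty]$, and so $\psi(t)/t\to b$. Hence
$\psi(t)=\lim_m2^m\psi(2^{-m}t)=bt$ for every $t>0$. In particular, $b<\infty$.
\end{proof}

\section{Continuum limits of the sign-change distributions}\label{sec:limit}

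For an integer $N\ge0$, write $N_+:=\lceil N/2\rceil$ and $N_-:=\lfloor N/2\rfloor$.
We show that, when $N$ is the number of zeros, both are sums of independent
Bernoulli variables. This parallels the classical description of the counting
function of the Gaussian orthogonal ensemble by even and odd Fredholm
determinants~\cite{Mehta}. In type $B$, the zeros are known to form a Pfaffian
point process \cite{Forrester,MS}, and closely related determinants appear in
\cite{DHP,PS,Dornic,FTZ}. We give a direct argument that covers both types.

\subsection{A determinant for finitely many signs}

For $p=\pm1$ and the standard basis $e_1,\ldots,e_n$, define
\[
D_p^{[n]}:=\sum_{i<n}(e_ie_{i+1}^\tp-e_{i+1}e_i^\tp)-p\,(e_ne_1^\tp-e_1e_n^\tp).
\]

\begin{lemma}\label{lem:det}
Let $\sigma\in\{\pm1\}^n$ be a Pfaffian sign vector with matrix $\Omega$, and put
$N:=\sch(\sigma)$. Then, as polynomials in $x$,
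\[
\bigl(\Ee(1-x)^{N_p}\bigr)^2=\det\Bigl(\Id-\frac x4D_p^{[n]}(\Omega-J)\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduce to deterministic signs.}
By \eqref{eq:pfpair}, the determinant is the square of
\[
P_x(\Omega):=\sum_W\Pf\bigl(\tfrac x4D_p^{[n]}\bigr)_W\,\Pf(\Omega-J)_W.
\]
By \eqref{eq:pfsum}, $P_x(\Omega)$ is a linear combination of the numbers
$\Pf\Omega_U$ with $|U|$ even, with coefficients not depending on $\Omega$. The
matrix $\Omega^\sigma_{il}:=\sigma_i\sigma_lJ_{il}$ satisfies
$\Pf\Omega^\sigma_U=\sigma_U$ for such $U$. Thus $P_x(\Omega)=\Ee P_x(\Omega^\sigma)$.
Since $P_0=1$, it remains to show, for fixed $\sigma$, that
\begin{equation}\label{eq:fixed}
\det\Bigl(\Id-\frac x4D_p^{[n]}(\Omega^\sigma-J)\Bigr)=(1-x)^{2N_p}.
\end{equation}

\emph{Step 2: Collapse the runs.}
The sequence $\sigma$ has $m=N+1$ runs of equal signs. If $m=1$, then
$\Omega^\sigma=J$ and \eqref{eq:fixed} holds. Let $m\ge2$, and let $Y$ be the
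$n\times m$ matrix whose columns are the indicators of the runs. Then
\[
\Omega^\sigma-J=-2YZY^\tp,\qquad Y^\tp D_p^{[n]}Y=D_p^{[m]},
\qquad Z_{aa'}:=\sgn(a'-a)\ind_{\{a'-a\text{ odd}\}}.
\]
The determinant in \eqref{eq:fixed} is therefore $\det(\Id-xL)$ with
$L:=-\frac12D_p^{[m]}Z$. For $1<a<m$, we have
$L_{aa'}=\frac12(Z_{a-1,a'}-Z_{a+1,a'})=\ind_{\{a=a'\}}$. The principal submatrix
of $L$ indexed by $\{1,m\}$ is
\[
\frac{1+p}2\begin{pmatrix}1&0\\0&1\end{pmatrix}\quad\text{for even }m,
\qquad\qquad
\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\quad\text{for odd }m.
\]
Hence $\det(\Id-xL)$ equals $(1-x)^{N+p}$ for odd $N$ and $(1-x)^N$ for even $N$.
This is~\eqref{eq:fixed}.
\end{proof}

\subsection{Passage to Fredholm determinants}

Let $N^{(j)}$ be the number of zeros of $\xi^{(j)}$ in $[0,T]$. By Bulinskaya's
lemma (see~\cite{AW}), these zeros are almost surely simple, and hence finite in
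number. Almost surely none is an endpoint. Thus the number of sign changes on a
deterministic grid converges almost surely to $N^{(j)}$ as the grid becomes dense.

\begin{proposition}[The law of the number of zeros]\label{prop:zeros}
Let $\mathcal K_{j,p}$ be the operator with kernel $\kappa_j(s-t)$ on the functions
$u\in L^2[-T/2,T/2]$ with $u(-t)=pu(t)$. Then, for $0\le x\le1$ and $p=\pm1$,
\[
\Ee(1-x)^{N^{(j)}_p}=\det(\Id-x\mathcal K_{j+1,p}).
\]
Consequently, $N^{(j)}_p$ is distributed as a sum of independent Bernoulli
variables whose parameters are the eigenvalues of $\mathcal K_{j+1,p}$.
\end{proposition}

\begin{proof}
By stationarity we work on $[-T/2,T/2]$. For even $n$, take the admissible times
$t_i:=-T/2+(i-\frac12)T/n$, and let $N$ be the number of sign changes of
$\xi^{(j)}$ at these times. The matrix of Lemma~\ref{lem:pf} satisfies
$(\Omega-J)_{il}=\frac2\pi\vartheta_j(t_i-t_l)$.

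Let $E_p:=\{u\in\R^n:u_{n+1-i}=pu_i\text{ for all }i\}$. The skew-symmetric
matrices $D_p^{[n]}$ and $\Omega-J$ both exchange $E_1$ and $E_{-1}$. In an adapted
orthonormal basis they have the forms
$\bigl(\begin{smallmatrix}0&U\\-U^\tp&0\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}0&V\\-V^\tp&0\end{smallmatrix}\bigr)$. Their product has
the diagonal blocks $-UV^\tp$ and $-U^\tp V$, which have the same characteristic
polynomial. Taking square roots in Lemma~\ref{lem:det}, we obtain
\begin{equation}\label{eq:half}
\Ee(1-x)^{N_p}=\det\bigl(\Id-xL|_{E_p}\bigr),\qquad L:=\tfrac14D_p^{[n]}(\Omega-J).
\end{equation}

For $u\in E_p$, the vector $v:=(\Omega-J)u$ satisfies $v_n=-pv_1$. The first and
last coordinates of $D_p^{[n]}v$ are therefore $v_2-v_1$ and $v_n-v_{n-1}$. With
$t_0:=t_1$ and $t_{n+1}:=t_n$, equation \eqref{eq:theta} gives
\[
(Lu)_i=\sum_{l>n/2}u_l\cdot\frac12\int_{t_{i-1}}^{t_{i+1}}k_p(s,t_l)\,\dint s,
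\qquad k_p(s,t):=\kappa_{j+1}(s-t)+p\kappa_{j+1}(s+t).
\]
In the coordinates $(u_l)_{l>n/2}$, the entries of $L|_{E_p}$ are thus
$\frac Tnk_p(t_i,t_l)+O(n^{-2})$, except for a factor $1/2$ in the last row.
Expand \eqref{eq:half} in principal minors. The sum of the minors of order $m$ is
a Riemann sum converging to
\[
\frac1{m!}\int_{[0,T/2]^m}\det\bigl(k_p(s_a,s_{a'})\bigr)_{a,a'\le m}\,\dint s_1\cdots\dint s_m.
\]
By Hadamard's inequality it is bounded in absolute value by $c^mm^{m/2}/m!$, with
$c$ independent of $n$ and $m$. Hence the right-hand side of \eqref{eq:half}
converges to the Fredholm determinant of $k_p$ on $[0,T/2]$, which is
$\det(\Id-x\mathcal K_{j+1,p})$. The left-hand side converges by bounded
convergence.

Finally, $\mathcal K_{j+1,p}$ is a compression of a Fourier multiplier with values
in $[0,1]$, and its kernel is continuous. Its eigenvalues $\lambda$ therefore lie
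in $[0,1]$ and are summable, and the determinant equals $\prod_\lambda(1-x\lambda)$.
\end{proof}

\section{Absorption probabilities for Kac processes and loops}\label{sec:absorption}

\subsection{Exact formulas}\label{subsec:exact}

\begin{theorem}[Continuous time]\label{thm:continuous}
For all $d\ge1$, $T>0$ and $\bullet\in\{B,A\}$,
\[
\Pp(0\in\mathcal H_{d,T}^\bullet)=\Pp(N^{(d+1)}\ge d).
\]
\end{theorem}

\begin{proof}
We first show that the origin is almost surely not a boundary point of the hull.
In both types $r_0>0$, so we can write $X_t^\bullet/r_0(t)=X_0^\bullet+Y_t$ with
$Y$ continuous and independent of $X_0^\bullet$. Multiplying points by positive
numbers affects neither whether $0$ lies in their convex hull nor whether it lies
in the interior of that hull. Thus $0$ is a boundary point of
$\mathcal H_{d,T}^\bullet$ if and only if $-X_0^\bullet$ is a boundary point of
$\conv\{Y_t:0\le t\le T\}$. This has probability zero, since $X_0^\bullet$ has a
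density and the boundary of a convex set is Lebesgue null.

Now take finite sets of times in $(0,T)$ that increase to a dense set. They are
admissible, and the corresponding hulls converge to $\mathcal H_{d,T}^\bullet$ in
the Hausdorff distance. These hulls eventually contain any given interior point
of $\mathcal H_{d,T}^\bullet$, and contain no exterior point. Their absorption
probabilities therefore converge to $\Pp(0\in\mathcal H_{d,T}^\bullet)$. It remains
to pass to the limit in Theorem~\ref{thm:finite}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:continuous}, the non-absorption probability is
$\Pp(N^{(0)}_+\le m)$ for $d=2m+1$, and $\Pp(N^{(1)}_-\le m)$ for $d=2m+2$. By
Proposition~\ref{prop:zeros}, we need the eigenvalues of $\mathcal K_{1,1}$ and
$\mathcal K_{0,-1}$, respectively. In type $B$, these operators are the
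restrictions of \eqref{eq:operator} to even and to odd functions. In type $A$,
formula \eqref{eq:fourier} shows that they have the complete systems of
eigenfunctions $\cos(\pi jt/T)$, $j=1,3,\ldots$, and $\sin(\pi jt/T)$,
$j=2,4,\ldots$, with eigenvalues $\lambda_j^A$.
\end{proof}

\subsection{Fixed dimension and a long time horizon}\label{subsec:long}

We drop the superscript $\bullet$ where possible, and put
\[
\nu:=\frac{\sqrt2}\pi,\qquad
\Delta_i(z):=\Ee z^{2M_i}=\prod_{j=i,i+2,\ldots}(1-\lambda_j+\lambda_jz^2),\qquad i=1,2.
\]
In type $B$ we use the random-walk representation of traces, which goes back to
Kac~\cite{Kac} and was applied to persistence in~\cite{FTZ}. Let $(S_n)_{n\ge0}$ be
the random walk from $0$ with step density $\pi^{-1}\sech t$. Let $p_n$ be the
density of $S_n$, let $\rho_n:=\max_{l\le n}S_l-\min_{l\le n}S_l$, and let
$(\mathcal Ru)(t):=u(-t)$. Writing the traces as integrals over $[-T/2,T/2]^n$ and
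passing to increments gives
\begin{equation}\label{eq:traces}
\tr\mathcal K^n=p_n(0)\,\Ee[(T-\rho_n)^+\mid S_n=0],
\qquad
\tr(\mathcal K^n\mathcal R)=\frac12\,\Pp\Bigl(\max_{l\le n}\Bigl|S_l-\frac{S_n}2\Bigr|\le\frac T2\Bigr).
\end{equation}
In the second formula the path runs from a point $u$ to $-u$. Thus $u=-S_n/2$,
which accounts for the factor~$1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
\emph{Step 1: Eigenvalues close to one.}
With $w:=\pi/\sqrt8$, we have
\[
1-w^2\omega^2\le\sech(\pi\omega/2)\le(1+w^2\omega^2)^{-1}.
\]
We claim that, in both types,
\begin{equation}\label{eq:eigen}
1-\Bigl(\frac{w\pi j}T\Bigr)^2\le\lambda_j\le
\Bigl(1+\Bigl(\frac{w\pi j}{T+2w}\Bigr)^2\Bigr)^{-1}.
\end{equation}
In type $A$, take $\omega=\pi j/T$. In type $B$, apply the min--max principle
separately to even and to odd functions. For smooth $u$ vanishing at $\pm T/2$ we
have $\langle\mathcal Ku,u\rangle\ge\|u\|^2-w^2\|u'\|^2$, and testing with Dirichlet
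eigenfunctions gives the lower bound. For the upper bound, $\mathcal K$ is dominated
by the operator with kernel $\eee^{-|s-t|/w}/(2w)$. The latter is the inverse of
$u\mapsto u-w^2u''$ with the boundary conditions $u\pm wu'=0$ at $\pm T/2$. Its
eigenvalues are $(1+w^2\omega_j^2)^{-1}$, where
$\omega_jT+2\arctan(w\omega_j)=\pi j$, and odd $j$ correspond to even
eigenfunctions. Since $\omega_j\ge\pi j/(T+2w)$, \eqref{eq:eigen} follows.

By \eqref{eq:eigen}, $T^{-2}\lambda_j/(1-\lambda_j)$ tends to $4\nu^2/(\pi j)^2$ and
is $O(j^{-2})$ uniformly in $T\ge1$. The product expansions of $\cosh$ and $\sinh$
give, locally uniformly in $y\in\mathbb C$,
\begin{equation}\label{eq:cosh}
\frac{\Delta_1(y/T)}{\Delta_1(0)}\longrightarrow\cosh(\nu y),
\qquad
\frac{\Delta_2(y/T)}{\Delta_2(0)}\longrightarrow\frac{\sinh(\nu y)}{\nu y}.
\end{equation}
Comparing Taylor coefficients, we find
\[
\Pp(M_1=m)\sim\Delta_1(0)\frac{(\nu T)^{2m}}{(2m)!},
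\qquad
\Pp(M_2=m)\sim\Delta_2(0)\frac{(\nu T)^{2m}}{(2m+1)!}.
\]
In view of Theorem~\ref{thm:exact}, it remains to prove that
\begin{equation}\label{eq:goal}
\Delta_1(0)\sim c_\bullet\eee^{-3T/8},\qquad\Delta_2(0)\sim c_\bullet\,\nu T\eee^{-3T/8}.
\end{equation}

\emph{Step 2: The loop.}
Let $q=\eee^{-\pi^2/(2T)}$ and $\phi_m:=\prod_{l\ge1}(1-q^{ml})$. The transformation
law of the Dedekind eta function gives $\phi_m\sim\sqrt{4T/(\pi m)}\,\eee^{-T/(3m)}$.
The products in Example~\ref{ex:low} are
\[
\Delta_1(0)=\frac{\phi_1^2\phi_8}{\phi_2\phi_4^2},\qquad
\Delta_2(0)=\frac{\phi_2^2\phi_4}{\phi_8}.
\]
This proves \eqref{eq:goal} with $c_A=2$.

\emph{Step 3: A uniform expansion for the ordinary process.}
Let $0<z<1$, $x:=1-z^2$, and $\ell(t):=\sum_{n\ge1}x^np_n(t)/n$. We have
\[
\log(\Delta_1(z)\Delta_2(z))=-\sum_{n\ge1}\frac{x^n}n\tr\mathcal K^n,
\qquad
\log\frac{\Delta_2(z)}{\Delta_1(z)}=\sum_{n\ge1}\frac{x^n}n\tr(\mathcal K^n\mathcal R).
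\]
By \eqref{eq:traces} and Kolmogorov's maximal inequality,
$\tr(\mathcal K^n\mathcal R)=\frac12+O(n/T^2)$. Therefore
\begin{equation}\label{eq:ratio}
\log\frac{\Delta_2(z)}{\Delta_1(z)}=-\log z+O\bigl((Tz)^{-2}\bigr).
\end{equation}
Here and in the rest of this step, the implicit constants are absolute.

In the first trace, write $(T-\rho_n)^+=T-\rho_n+(\rho_n-T)^+$. Kac's
identity~\cite{Kac} states that
$\Ee\max_{l\le n}S_l=\sum_{l=1}^n\Ee S_l^+/l$ for exchangeable increments. Applied
to the bridge, it gives
\[
p_n(0)\,\Ee[\rho_n\mid S_n=0]
=\sum_{l=1}^{n-1}\frac{n}{l(n-l)}\int_0^\infty t\,p_l(t)p_{n-l}(t)\,\dint t.
\]
Fourier inversion shows that $\sup p_n=O(n^{-1/2})$. For $n\ge2$ and
$m:=\lfloor n/2\rfloor$, time reversal and Doob's inequality then give
\[
p_n(0)\,\Ee[\rho_n^2\mid S_n=0]
\le8\,\Ee\Bigl[\max_{l\le m}S_l^2\cdot p_{n-m}(S_m)\Bigr]=O(\sqrt n).
\]
Since $(\rho_n-T)^+\le\rho_n^2/T$ and $\sum_nx^nn^{-1/2}\le\sqrt\pi/z$, we conclude that
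\begin{equation}\label{eq:product}
\log(\Delta_1(z)\Delta_2(z))=-T\ell(0)+\int_0^\infty t\,\ell(t)^2\,\dint t+O\bigl((Tz)^{-1}\bigr).
\end{equation}

\emph{Step 4: Evaluate the coefficients.}
Write $x=\cos(\pi a/2)$ with $0<a<1$, so that $a=2\nu z+O(z^3)$. The Fourier
transform of $\ell$ is $-\log(1-x\sech(\pi\omega/2))$, and the sine product gives
\[
1-x\sech\frac{\pi\omega}2=\prod_{m\ge0}
\frac{(\omega^2+(4m+a)^2)(\omega^2+(4m+4-a)^2)}{(\omega^2+(4m+1)^2)(\omega^2+(4m+3)^2)}.
\]
For $u,v>0$, the Fourier transform of $(\eee^{-u|t|}-\eee^{-v|t|})/|t|$ is
$\log\frac{\omega^2+v^2}{\omega^2+u^2}$. Summing over $m$, we obtain
\[
t\,\ell(t)=H_a(t):=\frac{\cosh((2-a)t)-\cosh t}{\sinh2t}\quad(t>0),
\qquad\ell(0)=\frac{3-4a+a^2}4.
\]
Uniformly in $a$, we have $H_a(t)=O(t)$ on $(0,1]$ and
$H_a(t)=\eee^{-at}+O(\eee^{-t})$ on $[1,\infty)$. Subtract the Frullani integral
$\int_0^\infty(\eee^{-2at}-\eee^{-t})\,\dint t/t=-\log(2a)$ and apply dominated
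convergence. As $z\downarrow0$, this gives
\begin{equation}\label{eq:I}
\int_0^\infty t\,\ell(t)^2\,\dint t=\mathcal I-\log(4\nu z)+o(1),
\qquad
\mathcal I:=\int_0^\infty\bigl(H_0(t)^2-1+\eee^{-t}\bigr)\frac{\dint t}t.
\end{equation}
With $v=\eee^{-t}$, we have $H_0=\frac1{1+v}+\frac1{1+v^2}-1$ and
\[
H_0^2=1-\frac v{(1+v)^2}-\frac{v^2}{(1+v^2)^2}-\frac v{1+v^2}.
\]
Let $\mathsf L(s):=\sum_{m\ge0}(-1)^m(2m+1)^{-s}$ be the Dirichlet beta function.
Termwise integration for large $s$, followed by analytic continuation, shows that
the Mellin transform of $H_0^2-1+\eee^{-t}$ is
\[
\Gamma(s)\bigl[1-(1+2^{-s})(1-2^{2-s})\zeta(s-1)-\mathsf L(s)\bigr].
\]
The bracket vanishes at $s=0$, and $\mathcal I$ is its derivative there. Using
$\zeta(-1)=-1/12$ and the classical value
$\mathsf L'(0)=\log\bigl(\Gamma(1/4)^2/(2^{3/2}\pi)\bigr)$, we find
\[
\mathcal I=\tfrac{11}{12}\log2+6\zeta'(-1)-\mathsf L'(0),
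\qquad\text{that is,}\qquad\eee^{\mathcal I}=\nu c_B^2.
\]

\emph{Step 5: Match the two expansions.}
Fix $y\ge1$, put $z=y/T$, and let $T\to\infty$. By \eqref{eq:ratio}--\eqref{eq:I},
both $\Delta_1(y/T)$ and $(y/T)\Delta_2(y/T)$ are of the form
\[
\frac{c_B}2\exp\Bigl(-\frac{3T}8+\nu y+O(1/y)+o(1)\Bigr),
\]
with an absolute constant in $O(1/y)$. Divide by the limits in \eqref{eq:cosh},
and then let $y\to\infty$. This proves \eqref{eq:goal} in type $B$.
\end{proof}

\subsection{A high-dimensional transition}\label{subsec:high}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
For $i=1,2$, we claim that
\[
\sum_{j=i,i+2,\ldots}\lambda_j=\frac T{2\pi}+O(1),
\qquad
\sum_{j=i,i+2,\ldots}\lambda_j^2=\frac T{\pi^2}+O(1).
\]
In type $B$, the sum of the $n$th powers is
$\frac12(\tr\mathcal K^n\pm\tr(\mathcal K^n\mathcal R))=\frac12Tp_n(0)+O(1)$
by~\eqref{eq:traces}, and $p_1(0)=1/\pi$, $p_2(0)=2/\pi^2$. In type $A$, compare
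the sums with the integrals of the decreasing functions $\sech(\pi\omega/2)$ and
$\sech^2(\pi\omega/2)$ over $(0,\infty)$. Hence
\begin{equation}\label{eq:moments}
\Ee[2M_i]=\frac T\pi+O(1),\qquad
\operatorname{Var}(2M_i)=\frac{2(\pi-2)}{\pi^2}T+O(1).
\end{equation}
By the Berry--Esseen theorem for independent Bernoulli variables, the distribution
function of $2M_i$ differs from the normal one with the same mean and variance by
$O(T^{-1/2})$. Bounded changes in the argument, the mean or the variance have an
effect of the same order. By Theorem~\ref{thm:exact}, the absorption probability is
$\Pp(2M_i\ge d)$, where $i\equiv d\pmod2$. The assertion follows.
\end{proof}

\section{Conic intrinsic volumes of Kac spirals and positive polynomials}\label{sec:spirals}

\subsection{Finite-dimensional approximation}

\begin{proof}[Proof of Theorem~\ref{thm:spiral}]
All inner products within $\mathbb M_T^\bullet$ are nonnegative, so this nonzero
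cone is not a subspace. Let $C_m$ be the cones generated by the spiral at finite
sets of times in $(0,T)$ that increase to a dense set. Their union is dense in
$\mathbb M_T^\bullet$. Approximation from inside and
Theorems~\ref{thm:finite} and~\ref{thm:continuous} give
\[
\gamma_d(\mathbb M_T^\bullet)=\lim_{m\to\infty}\gamma_d(C_m)=\Pp(0\in\mathcal H_{d,T}^\bullet),
\qquad d\ge1.
\]
By \eqref{eq:hilbert} and Theorem~\ref{thm:exact},
\begin{equation}\label{eq:vk}
\upsilon_{2k}(\mathbb M_T^\bullet)=\tfrac12\Pp(M_1^\bullet=k),
\qquad
\upsilon_{2k+1}(\mathbb M_T^\bullet)=\tfrac12\Pp(M_2^\bullet=k),\qquad k\ge0.
\end{equation}
Taking generating functions completes the proof.
\end{proof}

Let $V_T$ have the law $(\upsilon_k(\mathbb M_T^B))_{k\ge0}$, and put
$\varrho:=\tanh(T/2)$. For the series $f$ in \eqref{eq:series}, we have
\begin{equation}\label{eq:Qf}
Q_T(f):=\sup_\mu\Bigl(2\int f\,\dint\mu-\iint\frac{\mu(\dint x)\mu(\dint y)}{1-xy}\Bigr)
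\stackrel{\rm d}=\chi^2_{V_T},
\end{equation}
where $\mu$ ranges over finitely supported positive measures on $[-\varrho,\varrho]$.
Indeed, if the support is restricted to the finite set corresponding to $C_m$, the
supremum has the law of $Q(C_m)$ from~\eqref{eq:chibar}. These suprema increase to
$Q_T(f)$, while $V_{C_m}\to V_T$ in distribution.

\subsection{Positive polynomials in a random subspace}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\emph{Step 1: Reduce to the moment cone.}
For $|x|\le1$, put $u(x):=(1,x,\ldots,x^n)$ and $\tilde u(x):=(x^n,\ldots,x,1)$. Let
$C\subseteq\R^{n+1}$ be the positive hull of all these vectors. Since $n$ is even,
\begin{equation}\label{eq:acute}
\langle u(x),u(y)\rangle=\langle\tilde u(x),\tilde u(y)\rangle\ge\tfrac12,
\qquad\langle u(x),\tilde u(y)\rangle\ge0.
\end{equation}
In particular, the convex hull of the generators does not contain $0$.

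A coefficient vector has positive inner product with all generators if and only if
the polynomial is positive on $\R$ and has degree exactly $n$. Almost surely the
random span contains a polynomial with positive coefficient of $x^n$. Adding a small
positive multiple of it to a positive polynomial of lower degree preserves
positivity, so the condition on the degree can be dropped. By separation
and~\eqref{eq:kernel}, the probability in the theorem is $1-\gamma_{d_n}(C)$. Put
$m_n:=\frac2\pi\log n$. By \eqref{eq:crofton}, it suffices to prove that
\begin{equation}\label{eq:clt}
\frac{V_C-m_n}{\sqrt{m_n}}\ \xrightarrow{\ \rm d\ }\ N\bigl(0,\,2-4/\pi\bigr).
\end{equation}

\emph{Step 2: Remove neighborhoods of $\pm1$.}
Let $\varrho:=1-(\log n)^2/n$. Write $C=C'+C''$, where $C'$ is generated by the
vectors with $|x|\le\varrho$ and $C''$ by those with $\varrho\le|x|\le1$. By
\eqref{eq:acute} and the variational formula in \eqref{eq:chibar}, the functional
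$Q$ is monotone and subadditive on subcones of $C$. Hence
$Q(C')\le Q(C)\le Q(C')+Q(C'')$.

The spherical curve $u/\|u\|$ has speed at most $n/|x|$. By Kac's formula
(see~\cite{EK}), its squared speed for $|x|<1$ is
\[
\frac1{(1-x^2)^2}-\frac{(n+1)^2x^{2n}}{(1-x^{2n+2})^2}\le\frac1{(1-x^2)^2}.
\]
Thus $C''$ is generated by $O(\log\log n)$ spherical arcs of length at most one. Let
$h$ be such an arc, parametrized by length. Its inner products are at least
$\cos1>1/2$, so
\[
Q(\pos h)\le2\sup_s\langle g,h(s)\rangle^2
\le2\Bigl(|\langle g,h(0)\rangle|+\int|\langle g,h'(s)\rangle|\,\dint s\Bigr)^2.
\]
The expectation of the right-hand side is at most $8$. Therefore
$\Ee Q(C'')=O(\log\log n)$.

\emph{Step 3: Compare with two independent series.}
Let $g=(g_0,\ldots,g_n)$ be the Gaussian vector defining $Q$. Let $f$ and $\tilde f$
be power series whose $k$th coefficients are $g_k$ and $g_{n-k}$, respectively, for
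$k<n/2$, and new independent standard normal variables for $k\ge n/2$. Then $f$ and
$\tilde f$ are independent copies of the series in~\eqref{eq:series}. Define $T$ by
$\tanh(T/2)=\varrho$, so that $T=\log n+O(\log\log n)$.

Since $\varrho^{n/2}\le\eee^{-(\log n)^2/2}$, the suprema over $|x|,|y|\le\varrho$ of
the absolute values of
\[
\langle g,u(x)\rangle-f(x),\qquad\langle g,\tilde u(x)\rangle-\tilde f(x),\qquad
\langle u(x),u(y)\rangle-\frac1{1-xy},\qquad\langle u(x),\tilde u(y)\rangle
\]
are all $O_\Pp(n^{-3})$. Both $Q(C')$ and $Q_T(f)+Q_T(\tilde f)$ are suprema, over
pairs of finitely supported positive measures on $[-\varrho,\varrho]$, of a linear
term minus a quadratic term. For a pair of total mass $s$, the quadratic term is at
least $s^2/4$ in both cases, by \eqref{eq:acute} and $1/(1-xy)\ge1/2$. The linear
term is at most $s\cdot O_\Pp(n)$, uniformly in the measures, because
$\sum_k\varrho^k\le n$. Both suprema can therefore be restricted to $s=O_\Pp(n)$, and
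on this range the two functionals differ by $O_\Pp(1/n)$. Together with Step~2, this
gives
\begin{equation}\label{eq:compare}
Q(C)=Q_T(f)+Q_T(\tilde f)+O_\Pp(\log\log n).
\end{equation}

\emph{Step 4: Remove the chi-square fluctuations.}
By \eqref{eq:Qf}, $Q_T(f)+Q_T(\tilde f)$ has the law of $\chi^2_W$, where $W$ is the
sum of two independent copies of $V_T$. By \eqref{eq:vk}, $V_T$ is an equal mixture of
$2M_1^B$ and $2M_2^B+1$. Hence \eqref{eq:moments} and the central limit theorem for
Bernoulli sums show that \eqref{eq:clt} holds with $W$ in place of $V_C$.

In particular, $\chi^2_W/m_n\to1$ in probability. By \eqref{eq:chibar}
and~\eqref{eq:compare}, the same holds for $\chi^2_{V_C}/m_n$, and the law of large
numbers then forces $V_C/m_n\to1$ in probability. For either $V=V_C$ or $V=W$,
conditioning on $V$ now gives
\[
\Ee\exp\Bigl(\ii s\frac{\chi^2_V-m_n}{\sqrt{m_n}}\Bigr)
=\eee^{-s^2}\,\Ee\exp\Bigl(\ii s\frac{V-m_n}{\sqrt{m_n}}\Bigr)+o(1),\qquad s\in\R.
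\]
By \eqref{eq:compare}, the left-hand sides for $V_C$ and $W$ differ by $o(1)$. Thus
\eqref{eq:clt} holds for $V_C$ as well.
\end{proof}

\end{document}
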